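\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{thml}{Theorem}
\renewcommand*{\thethml}{\Alph{thml}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{question}{Question}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Homogeneous locally planar spaces]{A complete local classification of\\homogeneous locally planar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every homogeneous, locally compact, locally planar space is locally homeomorphic to one of six spaces: a point, the Cantor set, the line, the plane, the product of the Cantor set and the line, or the pseudo-arc. We then determine all homogeneous locally compact subsets of all surfaces. The connected ones are points, open subsurfaces, the line, the circle, the pseudo-arc, and the line and the circle of pseudo-arcs.

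The proofs rest on two theorems which do not involve the plane. The first characterizes the spaces that are locally homeomorphic to the pseudo-arc. It shows, for instance, that the circle of pseudo-arcs and the Menger curve of pseudo-arcs are such spaces. The second states that a continuous family of terminal pseudo-arcs over a one-dimensional base is determined by its base.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{space} is a locally compact separable metric space, a \emph{compactum} is a compact space, and a \emph{continuum} is a connected compactum. All maps are continuous. A space is \emph{homogeneous} if its homeomorphism group is transitive. It is \emph{locally planar} if every point has a neighborhood which embeds in $\R^2$. It is \emph{modelled on $Y$} if every point has a neighborhood homeomorphic to an open subset of $Y$. We write $\Ca$ for the Cantor set.

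The search for all homogeneous plane continua began with a question of Knaster and Kuratowski in 1920. Mazurkiewicz \cite{Maz} settled the locally connected case. Bing \cite{B48} showed that the pseudo-arc is homogeneous, and Bing and Jones \cite{BJ} found the circle of pseudo-arcs. After work of Jones \cite{J}, Hagopian \cite{H}, Rogers \cite{R81}, and Oversteegen and Tymchatyn \cite{OT}, the list was closed by Hoehn and Oversteegen.

\begin{thml}[\cite{HO}]\label{thm:A}
A non-degenerate homogeneous plane continuum is a circle, a pseudo-arc, or a circle of pseudo-arcs.
\end{thml}

Theorem \ref{thm:A} assumes compactness and an embedding of the whole space in the plane. It does not cover non-compact sets, or spaces such as solenoids which are planar only locally. Nor does it cover other surfaces, where Wiser \cite{W} asked in 1962 whether a homogeneous proper subcontinuum can fail to be planar. Our first result drops both assumptions.

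\begin{thm}\label{thm:six}
Every non-empty homogeneous locally planar space is modelled on exactly one of the following:
\[ \text{a point},\quad \Ca,\quad \R,\quad \Ca\times\R,\quad \R^2,\quad \text{the pseudo-arc}. \]
\end{thm}

Theorem \ref{thm:local} below replaces homogeneity by a local condition, and then the converse holds too.

The circle of pseudo-arcs does not appear in this list, because it cannot be distinguished locally from the pseudo-arc. This follows from our main technical result, a local counterpart of Bing's characterization of the pseudo-arc \cite{B51}.

\begin{thm}\label{thm:recognize}
A space $X$ is modelled on the pseudo-arc if and only if every point has a compact neighborhood which contains no component of $X$, and in which every non-degenerate continuum is a pseudo-arc.
\end{thm}

Continua whose small subcontinua are pseudo-arcs were considered by Lewis \cite{L83a}. The closest earlier result known to us is that of Bellamy and Lewis \cite{BL}: the two-point compactification of the infinite cyclic cover of the pseudo-circle is a pseudo-arc. It implies that the pseudo-circle is modelled on the pseudo-arc.

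To pass from local to global structure we need a uniqueness theorem. A continuum $K\subseteq X$ is \emph{terminal} if every continuum in $X$ which meets $K$ either contains $K$ or is contained in $K$. A \emph{family of pseudo-arcs over $M$} is a proper open surjection $\pi:X\to M$ whose fibers are terminal pseudo-arcs. Lewis \cite{L85} constructed one over every one-dimensional continuum. Uniqueness among circle-like continua was proved by Bing and Jones \cite{BJ} when the base is a circle, and by Lewis \cite{L83b} when it is a solenoid.

\begin{thm}\label{thm:unique}
Let $\pi:X\to M$ and $\rho:Y\to M$ be families of pseudo-arcs over a space $M$ with $\dim M\le 1$. Then there is a homeomorphism $h:X\to Y$ with $\rho\circ h=\pi$.
\end{thm}

In particular there is just one family over $\R$, the \emph{line of pseudo-arcs}. It is planar, since it arises by deleting a fiber from the circle of pseudo-arcs. It is homogeneous, since it is also the infinite cyclic cover of that space.

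\begin{thm}\label{thm:surfaces}
A non-empty connected, homogeneous, locally compact subset of a surface is a point, an open subset of the surface, or homeomorphic to one of the following:
\begin{enumerate}
\item the line or the circle;
\item the pseudo-arc;
\item the line of pseudo-arcs or the circle of pseudo-arcs.
\end{enumerate}
\end{thm}

Thus Wiser's question has a negative answer. By the product theorem of Aarts and Oversteegen \cite{AO}, a homogeneous space is the product of one of its components and a homogeneous zero-dimensional space. So every homogeneous locally compact subset of a surface has the form $Y\times Z$, where $Y$ is listed in Theorem \ref{thm:surfaces} and $Z$ is a finite set, $\mathbb N$, $\Ca$, or $\Ca\times\mathbb N$.

Our proofs use Theorem \ref{thm:A}. They also use the lifting theorem behind it. Recall that a continuum is \emph{indecomposable} if it is not a union of two proper subcontinua. A compactum is \emph{hereditarily indecomposable} if all its subcontinua are indecomposable; equivalently, any two of them which meet are nested.

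\begin{thml}[{\cite[Theorem 20]{HO}}]\label{thm:B}
Let $K$ be a hereditarily indecomposable compactum, $f:K\to G$ a map to a graph, and $\e>0$. Let $U\subseteq G\times[0,1]$ be an open neighborhood of a subset of $G\times(0,1)$ which separates $G\times\{0\}$ from $G\times\{1\}$. Then there is a map $K\to U$ whose first coordinate is within $\e$ of $f$.
\end{thml}

Section \ref{sec:notation} collects standard facts. Theorems \ref{thm:recognize} and \ref{thm:unique} are proved by back-and-forth arguments in Sections \ref{sec:charts} and \ref{sec:families}. In the first argument the domain is trimmed slightly at each step. In the second, local solutions are patched at points where they agree. Sections \ref{sec:pushes} and \ref{sec:strips} analyze small continua in the plane. Theorems \ref{thm:six} and \ref{thm:surfaces} are deduced in Section \ref{sec:applications}, and Section \ref{sec:discussion} describes what remains undecided.

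\subsection{The pseudo-arc}

An \emph{$\e$-map} is a map whose fibers have diameter less than $\e$. A continuum is \emph{arc-like} if it has an $\e$-map into $[0,1]$ for each $\e>0$. We need three properties of the pseudo-arc $P$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every non-degenerate, hereditarily indecomposable, arc-like continuum is homeomorphic to $P$. In particular so is every non-degenerate subcontinuum of $P$ \cite{B51}.
\item\label{P2} If $a,b$ lie in different composants of $P$, then for each $\e>0$ there is an $\e$-map $u:P\to[0,1]$ with $u(a)=0$ and $u(b)=1$ \cite{B51}.
\item\label{P3} If $f_1,f_2:P\to[0,1]$ are onto and $\e>0$, then $|f_1-f_2\circ h|<\e$ for some homeomorphism $h$ of $P$ \cite{IS}.
\end{enumerate}

\section{Definitions and notation}\label{sec:notation}

All metrics are denoted by $d$. For $0<r<\frac12$, let $c_r:[0,1]\to[0,1]$ be $0$ on $[0,r]$, be $1$ on $[1-r,1]$, and be linear in between. It moves points by at most $r$.

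We use the following standard facts freely; see \cite{K,N}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If no continuum in a compactum $K$ meets both of the closed sets $A$ and $B$, then some clopen subset of $K$ contains $A$ and misses $B$.
\item\label{F2} (Boundary bumping.) A proper subcontinuum $C$ of a continuum $L$ can be enlarged in $L$ within any neighborhood of $C$. Every component of a proper closed subset of $L$ meets the boundary of that subset.
\item\label{F3} If $f$ is a real-valued map on a continuum, then every closed subinterval of its range is the image of a subcontinuum.
\item\label{F4} A non-degenerate indecomposable continuum has uncountably many composants. They are dense and pairwise disjoint. Two points lie in the same composant exactly when they lie in a proper subcontinuum.
\item\label{F5} Let $u:K\to B$ be a proper surjection, and let $f:K\to[0,1]$ vary by less than $\eta$ on each fiber of $u$. Then $|g\circ u-f|<\eta$ for some map $g:B\to[0,1]$. Here $\eta$ may be a positive continuous function on $B$. (Use a partition of unity.)
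\end{enumerate}

Terminality of $K$ can be tested in any neighborhood of $K$. Indeed, suppose $L$ meets $K$ and is not nested with $K$. A slight enlargement in $L$ of a component of $L\cap K$ has the same two properties.

Both back-and-forth arguments end with the following variant of a lemma of Mioduszewski \cite{Mio}. Given maps $g_n:A_{n+1}\to A_n$, we write $g_{m,n}:A_n\to A_m$ for their composition, with $g_{n,n}=\id$.

\begin{lem}\label{lem:limit}
Let $K_0\supseteq K_1\supseteq\cdots$ and $A_0,A_1,\ldots$ be compacta, with surjections $f_n:K_n\to A_n$ and maps $g_n:A_{n+1}\to A_n$. Let $\eta_n>0$ satisfy $\eta_{n+1}\le\eta_n/2$. Suppose that:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $g_{m,n+1}\circ f_{n+1}$ is within $\eta_n$ of $g_{m,n}\circ f_n$ on $K_{n+1}$ whenever $m\le n$; and
\item\label{L2} for infinitely many $n$, $d(f_n(x),f_n(y))\le4\eta_n$ implies $d(x,y)<\frac1n$.
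\end{enumerate}
Then the uniform limits $F_m=\lim_n g_{m,n}\circ f_n$ define a homeomorphism $F$ of $K=\bigcap K_n$ onto $\varprojlim(A_n,g_n)$, and $d(F_m,f_m)\le2\eta_m$ on $K$.
\end{lem}

\begin{proof}
Convergence and the estimate follow from \ref{L1}. Injectivity then follows from \ref{L2}. Given a point $(a_m)$ of the inverse limit, choose $x_n\in K_n$ with $f_n(x_n)=a_n$, and let $x\in K$ be a cluster point of $(x_n)$. For $m\le l\le n$ we have $d(g_{m,l}f_l(x_n),a_m)\le2\eta_l$. The same inequality holds with $x$ in place of $x_n$. Letting $l\to\infty$ gives $F_m(x)=a_m$.
\end{proof}

These hypotheses can be arranged inductively. If $f_n$ is a $\frac1n$-map, then the implication in \ref{L2} holds for all small $\eta_n$. Once $\eta_n$ is fixed, choose $\e_n$ so that each $g_{m,n}$ takes $\e_n$-close points to $\eta_n$-close points. Then \ref{L1} holds provided $g_n\circ f_{n+1}$ is within $\e_n$ of $f_n$.

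\section{Charts}\label{sec:charts}

In this section $N\subseteq X$ is a compact neighborhood as in Theorem \ref{thm:recognize}, and $\partial K$ is the boundary of $K$ in $X$. Every component of a compact set $K\subseteq N$ meets $\partial K$. Otherwise \ref{F1} would give a non-empty subset of $K$ which is clopen in $X$.

\begin{defn}
An \emph{arc system} $A$ is a finite disjoint union of copies of $[0,1]$, with distinct copies at distance $1$. Its set of endpoints is $\partial A$.
\begin{itemize}
\item A \emph{morphism} $g:B\to A$ of arc systems is a map with $g(\partial B)\subseteq\partial A$ such that, for each arc $\alpha$ of $A$, some arc $\beta$ of $B$ has $g(\partial\beta)=\partial\alpha$.
\item A \emph{chart} is a map $f:K\to A$ on a compact set $K\subseteq N$ such that $f(\partial K)\subseteq\partial A$, and each arc of $A$ is the image of a continuum in $K$.
\item A chart $f':K'\to B$ \emph{$\e$-refines $f$ via $g$} if $K'\subseteq K$, the map $g\circ f'$ is within $\e$ of $f$ on $K'$, and $f(K\sm K')$ lies within $\e$ of $\partial A$.
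\end{itemize}
\end{defn}

\begin{lem}\label{lem:refine}
Let $f:K\to A$ be a chart and let $\e,\delta>0$. Then some chart which is a $\delta$-map $\e$-refines $f$ via some morphism.
\end{lem}

\begin{proof}
Fix $0<\eta<\min(\e,1)/10$. We may assume that $f$ takes sets of diameter less than $\delta$ to sets of diameter less than $\eta$. Put $Z=\{x\in K:d(f(x),\partial A)<\eta\}$.

Let $C$ be a component of $K$ not contained in $Z$. It meets $\partial K\subseteq Z$, so it is a pseudo-arc, and $Z$ contains points from two of its composants. By \ref{P2}, some $\delta$-map $C\to[0,1]$ sends these points to $0$ and $1$. It extends to a $\delta$-map on a clopen neighborhood of $C$ in $K$.

Finitely many such neighborhoods, of distinct components $C_i$, cover $K\sm Z$. We can shrink them to disjoint clopen sets $K^i\supseteq C_i$ which still cover $K\sm Z$. This gives a $\delta$-map $u$ from $\bigcup K^i$ onto an arc system $A^*$ with arcs $u(C_i)$. By \ref{F5}, there is a piecewise linear map $g^*:A^*\to A$ with $g^*\circ u$ within $2\eta$ of $f$. It sends $\partial A^*$ to within $3\eta$ of $\partial A$.

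Choose a regular value $r\in(3\eta,4\eta)$ of the piecewise linear function $s\mapsto d(g^*(s),\partial A)$. Define
\[ B=\{s\in A^*:d(g^*(s),\partial A)\ge r\},\qquad K'=u^{-1}(B), \]
and let $f'$ and $g$ be the restrictions of $u$ and $c_r\circ g^*$. After rescaling, $B$ is an arc system, and $g(\partial B)\subseteq\partial A$.

The set $u^{-1}(B\sm\partial B)$ is open in $K$ and misses $\partial K$, so it is open in $X$. Hence $f'(\partial K')\subseteq\partial B$. By \ref{F3} applied to the continua $C_i$, the map $f'$ is a chart. Both estimates required of a refinement hold with $6\eta$ in place of $\e$.

Finally, a continuum which $f$ maps onto an arc $\alpha$ of $A$ lies in some $K^i$. On its $u$-image, $g^*$ comes within $2\eta$ of both ends of $\alpha$. So some arc $\beta$ of $B$ has $g(\partial\beta)=\partial\alpha$, and $g$ is a morphism.
\end{proof}

We next show that the morphism can be prescribed. This needs a familiar consequence of crookedness.

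\begin{lem}\label{lem:interval}
Let $K$ be a hereditarily indecomposable compactum, $f:K\to[a,b]$ a map, and $\e>0$. Let $g:[0,1]\to[a,b]$ satisfy $g(0)=a$ and $g(1)=b$. Then there is a map $f':K\to[0,1]$ with $|g\circ f'-f|<\e$ which equals $0$ on $f^{-1}(a)$ and $1$ on $f^{-1}(b)$.
\end{lem}

\begin{proof}
After a small perturbation, $g^{-1}(a)=\{0\}$ and $g^{-1}(b)=\{1\}$. The arc $\{(g(s),\frac{s+1}3):s\in[0,1]\}$ separates the top of $[a,b]\times[0,1]$ from the bottom. For every $\eta>0$ it lies in the open set $\{(y,t):|y-g(c_{1/3}(t))|<\eta\}$. So Theorem \ref{thm:B} gives maps $f''$ with $g\circ f''$ arbitrarily close to $f$.

Fix a small $r>0$. If the approximation is good enough, then $f''\le r$ on $f^{-1}(a)$ and $f''\ge1-r$ on $f^{-1}(b)$. Take $f'=c_r\circ f''$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $f:K\to A$ be a chart, $g:B\to A$ a morphism, and $\e>0$. Then some chart $\e$-refines $f$ via $g$.
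\end{prop}

\begin{proof}
We may treat the arcs of $A$ separately, so let $A=[0,1]$. Let $g_1,\ldots,g_m:[0,1]\to[0,1]$ be the restrictions of $g$ to the arcs of $B$. Perturb them by less than $\e/2$, keeping the end values, so that they map $(0,1)$ into $(0,1)$. Up to reversing its domain, each $g_j$ is of one of three types:
\begin{enumerate}[label=(\alph*)]
\item $g_j(0)=0$ and $g_j(1)=1$;
\item $g_j(0)=g_j(1)=0$, with maximum $d_j\in(0,1)$;
\item $g_j(0)=g_j(1)=1$, with minimum $d_j\in(0,1)$.
\end{enumerate}
We may assume that $g_1$ has type (a). Choose $0<\eta<\min(\e,1)/8$ with $4\eta<d_j<1-4\eta$ for every $d_j$. Let $K'=f^{-1}([\eta,1-\eta])$. Note that $\partial K'\subseteq f^{-1}(\{\eta,1-\eta\})$.

\begin{claim}
For each $j$, infinitely many components of $K'$ are mapped by $f$ onto the interval $I_j=g_j([0,1])\cap[\eta,1-\eta]$.
\end{claim}

\begin{proof}[Proof of the claim]
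Let $C\subseteq K$ be a continuum with $f(C)=[0,1]$. By \ref{F3} and \ref{F4}, each composant of $C$ contains a continuum $D$ with $f(D)=g_j([0,1])\cap[\frac\eta2,1-\frac\eta2]$. In turn $D$ contains a continuum with image $I_j$. Let $Q$ be the component of $K'$ containing the latter. Then $Q$ meets $D$, and $D\not\subseteq K'$. Since $N$ is hereditarily indecomposable, $Q\subseteq D$. Thus $f(Q)=I_j$, and different composants give different components.
\end{proof}

Choose distinct components $Q_1,\ldots,Q_m$ with $f(Q_j)=I_j$. Partition $K'$ into clopen sets $F_j\supseteq Q_j$ such that $f(F_j)$ lies within $\eta$ of $I_j$. This is possible because $I_1=f(K')$. We define $f'$ on $F_j$ with values in the $j$th arc of $B$.

For type (a), apply Lemma \ref{lem:interval} to $c_\eta\circ f$ and $g_j$, with error $\eta$. Then $f'(\partial F_j)\subseteq\{0,1\}$ and $f'(Q_j)=[0,1]$.

For type (b), choose $s$ with $g_j(s)=d_j$. Let $\varphi$ be $0$ on $[\eta,2\eta]$, be $d_j$ on $[d_j-\eta,d_j+\eta]$, and be linear in between. Put $L=\{z\in F_j:f(z)\le d_j-\eta\}$. Pick $x,y$ in different composants of $Q_j$ with $f(x),f(y)<2\eta$. Their components in $L$ are proper subcontinua of $Q_j$, so they are distinct. Hence $L$ is a disjoint union of closed sets $L_0\ni x$ and $L_1\ni y$.

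Use Lemma \ref{lem:interval}, with error $\eta$, to lift $\varphi\circ f$ through $g_j|_{[0,s]}$ on $L_0$ and through $g_j|_{[s,1]}$ on $L_1$. Both lifts equal $s$ where $f=d_j-\eta$. So we may extend them by the constant $s$ to a map $f'$ on $F_j$. Since $f=\eta$ on $\partial F_j$, we have $f'(\partial F_j)\subseteq\{0,1\}$. Since $f'(x)=0$ and $f'(y)=1$, we have $f'(Q_j)=[0,1]$.

Type (c) is symmetric. In every case $|g_j\circ f'-f|<3\eta$, so $f'$ is the required chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recognize}]
Necessity follows from \ref{P1} and \ref{F2}.

For sufficiency, let $x\in X$ have a neighborhood $K_0=N$ as in the statement. The component of $x$ in $N$ meets $\partial N$, so it contains a second interior point $x'$ of $N$. Choose $f_0:K_0\to[0,1]$ with $f_0=0$ on $\partial N$, $f_0(x)=\frac12$, and $f_0(x')=1$. This is a chart onto $A_0=[0,1]$. In the same way choose a chart $k_0:L_0\to A_0$, where $L_0$ is a proper closed neighborhood in $P$.

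Suppose charts $f_n:K_n\to A_n$ and $k_n:L_n\to A_n$ are given. Choose $\eta_n$ and $\e_n$ as described after Lemma \ref{lem:limit}, with $\eta_0=\frac1{100}$. If $n$ is even, Lemma \ref{lem:refine} gives a morphism $g_n:A_{n+1}\to A_n$ and a $\frac1{n+1}$-map $f_{n+1}$ which $\e_n$-refines $f_n$ via $g_n$. Proposition \ref{prop:lift} then gives $k_{n+1}$ which $\e_n$-refines $k_n$ via the same $g_n$. If $n$ is odd, exchange the roles of $X$ and $P$.

By Lemma \ref{lem:limit}, we obtain homeomorphisms $F$ and $G$ of $K=\bigcap K_n$ and $L=\bigcap L_n$ onto $\varprojlim(A_n,g_n)$.

If $z\in K_n\sm K_{n+1}$, then $f_n(z)$ is within $\e_n$ of $\partial A_n$. So $g_{0,n}f_n(z)$ is within $\eta_n$ of $\{0,1\}$, and $f_0(z)$ is within $3\eta_0$ of $\{0,1\}$. Thus $K$ contains $f_0^{-1}((\frac18,\frac78))$, which is open in $X$. This set contains $U=F_0^{-1}((\frac14,\frac34))$, so $U$ is an open neighborhood of $x$ in $X$. Likewise $V=G_0^{-1}((\frac14,\frac34))$ is open in $P$. The map $G^{-1}\circ F$ takes $U$ homeomorphically onto $V$.
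\end{proof}

\section{Families of pseudo-arcs}\label{sec:families}

Fix a family of pseudo-arcs $\pi:X\to M$ with $\dim M\le1$. Write $X_t=\pi^{-1}(t)$ and $X_D=\pi^{-1}(D)$. A map on $X_D$ is said to be \emph{over $D$}. In this section $\e$ is a positive continuous function on $M$.

The fibers vary continuously. So a real-valued map which is non-constant on each fiber can be \emph{normalized}: rescaling it on each fiber by an increasing affine map, so that its range is $[0,1]$, gives a continuous function.

Since the fibers are terminal, we have the following patching device. Let $D\subseteq M$ be compact, and let $O\subseteq X_D$ be a relatively open set meeting every fiber. Then \emph{every continuum in $X_D\sm O$ is a proper subcontinuum of a fiber}. Hence, for disjoint closed sets $A,B\subseteq D$, fact \ref{F1} and the Tietze theorem give a map $\lambda:X_D\to[0,1]$ with
\begin{equation}\label{eq:lambda}
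\lambda=0\text{ on }X_A,\qquad\lambda=1\text{ on }X_B,\qquad\lambda(X_D\sm O)\subseteq\{0,1\}.
\end{equation}

Suppose that for each $t$ certain maps $X_t\to[0,1]$ have been declared \emph{admissible}. Call a map over $D$ admissible if it is admissible on each fiber. Let $u_1,u_2$ be admissible over a neighborhood of $t_0$ in a closed set $F\subseteq M$. We say they \emph{patch at $t_0$} if $t_0$ has a neighborhood $T$ in $F$ with the following property. For all compact $D\subseteq T$ and disjoint closed $A,B\subseteq D$, some admissible map over $D$ equals $u_1$ over $A$ and $u_2$ over $B$.

This relation is transitive. To see this, take $\theta:D\to[0,1]$ equal to $0$ on $A$ and $1$ on $B$. Patch the first pair over $\{\theta\le\frac12\}$ and the second over $\{\theta\ge\frac12\}$, prescribing the middle map over $\{\theta=\frac12\}$.

\begin{lem}\label{lem:global}
Suppose that every point of $M$ has a neighborhood over which there is an admissible map, and that any two admissible maps as above patch. Then there is an admissible map over $M$.
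\end{lem}

\begin{proof}
Cover $M$ by compact sets $E_i\subseteq V_i$, where the $V_i$ form a locally finite sequence of relatively compact open sets carrying admissible maps. Suppose $u_1$ is admissible over $E_1\cup\cdots\cup E_{i-1}$, and $u_2$ is admissible over $V_i$. Let $F=E_1\cup\cdots\cup E_i$. Choose an open set $W$ with $E_i\subseteq W\subseteq\overline W\subseteq V_i$ and $\dim\partial W\le0$.

Both maps are defined over a neighborhood in $F$ of the compact set $S=F\cap\partial W$. Since $\dim S\le0$, there are finitely many disjoint compact sets $D\subseteq F\cap V_i$ whose interiors in $F$ cover $S$, each small enough for patching. The boundary $\partial_FD$ misses $\partial W$. Patch over each $D$ with $A=\partial_FD\sm W$ and $B=\partial_FD\cap W$. Over the rest of $F$, use $u_2$ inside $W$ and $u_1$ outside $W$.

The result is admissible over $F$ and agrees with $u_1$ outside $V_i$. By local finiteness, these maps stabilize near each point as $i\to\infty$.
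\end{proof}

\begin{prop}\label{prop:fiberchain}
There is a map $u:X\to[0,1]$ whose restriction to each $X_t$ is an $\e(t)$-map onto $[0,1]$.
\end{prop}

\begin{proof}
Assume $\e(t)<\diam X_t$, and declare the $\e(t)$-maps of $X_t$ onto $[0,1]$ admissible. Extending such a map and normalizing gives an admissible map over a neighborhood of $t$. It remains to show that $u_1$ and $u_2$ patch at $t_0$.

Choose $\gamma,\eta>0$ so that the sets $\{u_1\ge1-\eta\}$ and $\{u_2\le\eta\}$ in $X_{t_0}$ have diameter less than $\e(t_0)-\gamma$. Pick $a,b$ in different composants of $X_{t_0}$ with $u_1(a)>1-\eta$ and $u_2(b)<\eta$. By \ref{P2} there is a $\gamma$-map $v:X_{t_0}\to[0,1]$ with $v(a)=0$ and $v(b)=1$. Choose $\eta'>0$ so that $\{v\le\eta'\}$ and $\{v\ge1-\eta'\}$ have diameter less than $\gamma$. Extend $v$ admissibly over a neighborhood of $t_0$.

For $t$ near $t_0$, the open set $O=\{u_1>1-\eta\}\cap\{v<\eta'\}$ meets $X_t$, and
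\[ R_t=X_t\cap\bigl(\{u_1\ge1-\eta\}\cup\{v\le\eta'\}\bigr) \]
has diameter less than $\e(t)$. Given $D,A,B$, take $\lambda$ as in \eqref{eq:lambda} and put
\[ w=(1-\lambda)u_1+\lambda(1+v). \]
Consider the set $X_t\cap w^{-1}(s)$. It lies in a fiber of $u_1$ if $s\le1-\eta$, in a fiber of $v$ if $s\ge1+\eta'$, and in $R_t$ otherwise. So $w$ is an $\e(t)$-map on $X_t$, and its normalization patches $u_1$ to $v$. The same argument with $v$ and $1+u_2$ patches $v$ to $u_2$. Now apply transitivity and Lemma \ref{lem:global}.
\end{proof}

\begin{prop}\label{prop:fiberlift}
Let $f:X\to[0,1]$ and $g:M\times[0,1]\to[0,1]$ be onto on each fiber over $M$. Then there is a map $u:X\to[0,1]$, onto on each fiber, such that
\begin{equation}\label{eq:lift}
|g(t,u(x))-f(x)|<\e(t)\qquad\text{for all }t\in M\text{ and }x\in X_t.
\end{equation}
\end{prop}

\begin{proof}
Declare the surjections satisfying \eqref{eq:lift} admissible. Apply \ref{P3} on $X_t$ to $f$ and $g(t,f(\cdot))$. The resulting map $f\circ h$ is admissible on $X_t$. As before, it extends admissibly over a neighborhood of $t$.

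Let $u_1,u_2$ be admissible near $t_0$. Choose $0<\eta<\frac12$ so that, near $t_0$, \eqref{eq:lift} holds at $x$ whenever $u(x)$ is within $2\eta$ of $u_1(x)$ or of $u_2(x)$. Both maps take the connected set $X_{t_0}$ onto $[0,1]$, so they agree at some $a\in X_{t_0}$. Choose points $p_1,q_1,p_2,q_2\ne a$ in four different composants of $X_{t_0}$, with $u_i(p_i)<\eta$ and $u_i(q_i)>1-\eta$.

Let $O$ be an open neighborhood of $a$ on which $|u_1-u_2|<\eta$, and whose closure misses these four points. Let $T$ be a compact neighborhood of $t_0$ over which every fiber meets $O$. No continuum in $X_T\sm O$ contains two of the four points. So $X_T\sm O$ is a disjoint union of closed sets $H_i\supseteq\{p_i,q_i\}$, $i=1,2$. After shrinking $T$, for each $t\in T$ and each $i$ the map $u_i$ takes values below $\eta$ and above $1-\eta$ on $H_i\cap X_t$.

Given $A,B\subseteq D\subseteq T$, take $\theta:D\to[0,1]$ equal to $0$ on $A$ and $1$ on $B$. A continuum in $X_D\sm O$ lies in one fiber and in one $H_i$. Hence it cannot meet both
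\[ X_A\cup\bigl(H_1\cap\{\theta\circ\pi\le\tfrac12\}\bigr)\quad\text{and}\quad X_B\cup\bigl(H_2\cap\{\theta\circ\pi\ge\tfrac12\}\bigr). \]
So we may choose $\lambda$ in \eqref{eq:lambda} equal to $0$ on the first set and $1$ on the second.

The map $w=(1-\lambda)u_1+\lambda u_2$ is everywhere within $\eta$ of $u_1$ or of $u_2$. On every fiber it takes values below $\eta$ and above $1-\eta$, so normalizing changes it by less than $\eta$. The normalized map patches $u_1$ to $u_2$, and Lemma \ref{lem:global} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We construct maps $f_n:X\to[0,1]$, $k_n:Y\to[0,1]$ and $g_n:M\times[0,1]\to[0,1]$, all onto on each fiber. Proposition \ref{prop:fiberchain} provides $f_0$ and $k_0$.

At stage $n$, choose $\eta_n\le2^{-n}$ and $\e_n<1$ as described after Lemma \ref{lem:limit}, but now as positive continuous functions of $t$. This is possible because constants suffice over compact subsets of $M$.

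Suppose $n$ is even. By Proposition \ref{prop:fiberchain}, choose $f_{n+1}$ so that on each $X_t$ it is a $\frac1{n+1}$-map, and $f_n$ varies by less than $\e_n(t)/3$ on its fibers. Apply \ref{F5} to $(\pi,f_{n+1}):X\to M\times[0,1]$ and normalize. This gives $g_n$ with
\[ |g_n(t,f_{n+1}(x))-f_n(x)|<\e_n(t)\qquad(x\in X_t). \]
Proposition \ref{prop:fiberlift} gives $k_{n+1}$ satisfying the corresponding inequality in $Y$. If $n$ is odd, exchange $X$ and $Y$.

Let $Z$ be the inverse limit of copies of $M\times[0,1]$ under the maps $(t,s)\mapsto(t,g_n(t,s))$. Lemma \ref{lem:limit}, applied to each fiber, gives bijections $X\to Z$ and $Y\to Z$ over $M$. They are continuous because the convergence is uniform. They are proper because $\pi$ and $\rho$ are proper. Hence they are homeomorphisms.
\end{proof}

\section{Pushes}\label{sec:pushes}

Homogeneity enters the proof of Theorem \ref{thm:six} only through the following property.

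\begin{defn}
A space $X$ is \emph{locally Effros} if every point has an open neighborhood $N$ with this property. For each $\e>0$ there is $\delta>0$ such that, if $x,y\in N$ and $d(x,y)<\delta$, then some homeomorphism $h$ between two open sets containing $N$ takes $x$ to $y$ and moves every point less than $\e$. We call $h$ an \emph{$\e$-push}.
\end{defn}

By shrinking $N$ and restricting the pushes, one sees that this property is independent of the metric and passes to open subsets.

Every homogeneous space is locally Effros. Indeed, give $X$ a metric from its one-point compactification $X^+$. The theorem of Effros \cite{E}, applied to the homeomorphisms of $X^+$ fixing $\infty$, says the following: if $x_n\to x$ in $X$, there are homeomorphisms $h_n$ of $X$ with $h_n(x)=x_n$ and $h_n\to\id$ uniformly. By compactness, any relatively compact $N$ will then serve.

In this section and the next, $X\subseteq\R^2$ is locally Effros and $p\in X$. We take $N\ni p$ so small that any two of its points are related by a push, and therefore have homeomorphic neighborhoods. We assume that \emph{$N$ has no interior in the plane, and $p$ lies in a non-degenerate continuum}. Pushes preserve terminality of continua in $N$, since terminality can be tested locally.

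A \emph{triod} is a continuum $T$ with a subcontinuum whose complement in $T$ is a union of three non-empty, mutually separated sets. The plane contains no uncountable family of disjoint triods \cite{Mo}.

\begin{lem}\label{lem:atriodic}
Some open neighborhood $W\subseteq N$ of $p$ contains no triod.
\end{lem}

\begin{proof}
Suppose otherwise. Let $V\subseteq N$ be a compact neighborhood of $p$, and take a triod in its interior. Small pushes of this triod stay in $V$ and cover an open set. Only countably many components of $V$ contain triods, so by the Baire theorem one of them has interior in $X$. Pushing an interior point to $p$, we see that $p$ has arbitrarily small connected neighborhoods. The same holds at every point of $N$, so $N$ is locally connected.

Suppose $N$ has a local separating point. Then all its points are such. All but countably many local separating points have order two \cite[III.9]{Wh42}, so every point of $N$ has order two. Every non-degenerate continuum in $N$ is then an arc or a circle, a contradiction.

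So $N$ has no local separating point. By brick partitioning \cite{B52}, it contains a non-empty, connected, uniformly locally connected open set $U$ with compact closure in $N$. Then $\overline U$ is a one-dimensional locally connected plane continuum without local separating points. Thus it is a Sierpi\'nski carpet \cite{Wh58}.

Let $J\subseteq U$ be a peripheral circle of the carpet. It separates none of its connected open neighborhoods. So a small push of $J$ does not separate the carpet, and is again peripheral. These pushes cover an open set. This is impossible, because the peripheral circles are countably many and nowhere dense.
\end{proof}

Fix such a set $W$. The argument for part (1) below is standard for homogeneous continua; compare \cite{H,MT}.

\begin{lem}\label{lem:absorb}
\begin{enumerate}
\item Every indecomposable continuum $K\subseteq W$ is terminal.
\item Let $Y\subseteq W$ be a continuum, and let $g:Y\to[0,1]$ be a monotone surjection. A continuum $L\subseteq W$ which meets $Y$ but misses $g^{-1}(\{0,1\})$ is contained in $Y$.
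\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose a continuum $L\subseteq W$ meets $K$ and is not nested with it. Small pushes give three such continua $L_i$ through points $x_i$ in different composants of $K$. The components of the $x_i$ in $L_i\cap K$ are proper subcontinua of $K$, so they are disjoint. Enlarge them within the $L_i$, keeping them disjoint. Each enlargement leaves $K$, so together with $K$ they form a triod.

(2) Let $x\in L\cap Y$ and $t=g(x)$. By Sorgenfrey's theorem \cite{S}, if three continua have a common point and their union contains no triod, then one of them lies in the union of the other two. Apply this to $g^{-1}([0,t])$, $g^{-1}([t,1])$ and $L$. Only $L$ can lie in the union of the other two.
\end{proof}

\begin{prop}\label{prop:matchbox}
Suppose $p$ lies in no non-degenerate hereditarily indecomposable continuum. Then some neighborhood of $p$ is modelled on $\R$ or on $\Ca\times\R$.
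\end{prop}

\begin{proof}
We proceed in three steps.

\begin{claim}\label{cl:noterminal}
Some neighborhood of $p$ contains no non-degenerate terminal continuum.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:noterminal}]
Otherwise, by pushing, $p$ lies in arbitrarily small non-degenerate terminal continua. None is hereditarily indecomposable, so each contains a non-terminal continuum. Pushing again, we find a non-terminal continuum $K\subseteq W$ containing $p$.

The terminal continua $T$ with $p\in T\subseteq K$ form a chain with non-degenerate members. Let $E$ be the closure of their union. We check that $E$ is terminal. Suppose a continuum $L\subseteq W$ meets $E$ and is not contained in $E$. Arbitrarily small pushes of $L$ meet the union of the chain and still leave $E$. They contain every member of the chain, hence $E$. In the limit, $E\subseteq L$.

Thus $E\ne K$, and every terminal continuum which properly contains $E$ contains $K$. Let $h$ be a small push between two points of $E$. Then $h(E)$ and $h^{-1}(E)$ are terminal, meet $E$, and are too close to $E$ to contain $K$. So both lie in $E$, which means $h(E)=E$.

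It follows that the orbits of the homeomorphism group of $E$ are open, so $E$ is homogeneous. It is not a circle, since it has non-degenerate proper terminal subcontinua. By Theorem \ref{thm:A}, $p$ lies in a pseudo-arc, contrary to hypothesis.
\end{proof}

Shrink $W$ accordingly. By Lemma \ref{lem:absorb}(1), every non-degenerate continuum in $W$ is now decomposable.

\begin{claim}\label{cl:arc}
The point $p$ is an interior point of an arc in $W$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:arc}]
Take a non-degenerate irreducible continuum $Y$ very near $p$. As $Y$ is hereditarily decomposable, there is a monotone surjection $g:Y\to[0,1]$ with nowhere dense fibers \cite[\S48]{K}. By irreducibility, a subcontinuum of $Y$ whose image contains $[s,s']$ contains $g^{-1}((s,s'))$.

Let $0<t<1$. We show that $F=g^{-1}(t)$ is terminal. The closures of $g^{-1}([0,t))$ and $g^{-1}((t,1])$ both meet $F$, and together they cover it. So they have a common point $x\in F$.

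Let $L$ be a continuum near $F$ which meets $F$ and leaves it. By Lemma \ref{lem:absorb}(2), $L\subseteq Y$. Say $g(L)\supseteq[t,s]$ with $s>t$. Then $x\in L$. Let $h$ be a small push of $x$ into $g^{-1}([0,t))$. Again $h(L)\subseteq Y$, and on $h(L)$ the map $g$ takes values on both sides of $t$. Hence $F\subseteq h(L)$. Letting $h$ tend to the identity gives $F\subseteq L$.

So these fibers are terminal, and therefore are points. Thus $Y$ contains an arc. Push an interior point of this arc to $p$.
\end{proof}

It remains to build a product neighborhood; compare the constructions in \cite{AM,AHO}. Let $\alpha:[-3,3]\to W$ be an embedding with $\alpha(0)=p$. Choose $\e>0$ so that the closed $\e$-neighborhood of this arc is a compact subset of $W$, and so that $d(\alpha(s),\alpha(t))>2\e$ when $|s-t|\ge\frac14$. Let $\mathcal F$ be the set of embeddings $\beta:[-3,3]\to X$ at distance less than $\e$ from $\alpha$. By pushing, the set $U=\bigcup_{\beta\in\mathcal F}\beta((-2,2))$ is open.

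By Lemma \ref{lem:absorb}(2), the component of $\beta(0)$ in $U$ lies in $\beta([-3,3])$. By the same lemma and the choice of $\e$, the points $\beta(0)$ and $\beta'(0)$ lie in the same component exactly when $\beta([-2,2])$ meets $\beta'([-2,2])$.

Let $q:U\to S$ be the quotient map onto the set of components. Pushing arcs shows that $q$ is open. Disjoint compact arcs stay disjoint under small pushes, so $S$ is Hausdorff. Thus $S$ is locally compact, second countable and totally disconnected. Let $Z$ be a compact open neighborhood of $q(p)$.

The open sets $U_\pm=\{\beta(t):\beta\in\mathcal F,\ |t\mp1|<\frac14\}$ both map onto $S$. Michael's zero-dimensional selection theorem \cite{Mi} gives continuous sections $a:Z\to U_-$ and $b:Z\to U_+$ of $q$. Let $I_z$ be the arc from $a(z)$ to $b(z)$ in $q^{-1}(z)$.

If $z_n\to z=q(\beta(0))$, then pushes give $\beta_n\to\beta$ uniformly with $q(\beta_n(0))=z_n$. It follows that $T=\bigcup_{z\in Z}I_z$ is a compact neighborhood of $p$, and that the subarc $[a(q(x)),x]$ depends continuously on $x\in T$. With a Whitney map $\mu$, the formula
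\[ x\mapsto\Bigl(q(x),\ \frac{\mu([a(q(x)),x])}{\mu(I_{q(x)})}\Bigr) \]
defines a homeomorphism $T\to Z\times[0,1]$. All points near $p$ have homeomorphic neighborhoods. So either $q(p)$ is isolated in $Z$, or it has a neighborhood without isolated points.
\end{proof}

\section{Strips}\label{sec:strips}

We keep the setting of Section \ref{sec:pushes} and treat the remaining case. The strips used here were introduced by Oversteegen and Tymchatyn \cite{OT}. The passage from a strip to an $\e$-map by means of Theorem \ref{thm:B} is due to Hoehn and Oversteegen \cite{HO20}. Our task is to produce the strips from pushes.

\begin{prop}\label{prop:strips}
Suppose $p$ lies in a non-degenerate hereditarily indecomposable continuum. Then some neighborhood of $p$ is modelled on the pseudo-arc.
\end{prop}

\begin{proof}
Let $H\subseteq W$ be such a continuum through $p$, as small as we like. All its subcontinua are terminal by Lemma \ref{lem:absorb}(1).

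It suffices to find a pseudo-arc in $H$. For then, by pushing, there is $r>0$ such that every point near $p$ lies in a terminal pseudo-arc of diameter greater than $r$. A small compact neighborhood of $p$ then contains no component of $X$, and each continuum in it lies in one of these pseudo-arcs. So Theorem \ref{thm:recognize} applies to its interior.

Rotate, translate and rescale so that the projection of $H$ to the first axis contains $[-4,4]$. Let $\Sigma=[-3,3]\times\R$. By \ref{F3} and \ref{F4}, each composant of $H$ contains a continuum whose projection is exactly $[-3,3]$. Disjoint continua crossing $\Sigma$ are linearly ordered from bottom to top.

Fix $0<\e<\frac14$, with $\delta$ as in the definition of a push. By compactness, three of these continua $C_0,C_1,C_2$, listed from bottom to top, meet the vertical axis at points within $\delta$ of each other. Let $h$ be an $\e$-push from this point $x\in C_0$ to the corresponding point of $C_2$.

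By \ref{F2}, some continuum $L\subseteq C_0\cap([-2,2]\times\R)$ joins $x$ to a point $x'$ with first coordinate $\pm2$. The continuum $h(L)$ meets $C_2$ and is too narrow to contain it. Since $C_2$ is terminal, $h(L)\subseteq C_2$.

Take a fine chain of points in $L$ from $x$ to $x'$. Join consecutive points by segments, and do the same with their images under $h$. This gives polygonal paths $f,g:[0,1]\to\Sigma$ with $\|f-g\|<\e$, where $f$ lies below $C_1$ and $g$ lies above $C_1$. Let $B_t$ be the segment from $f(t)$ to $g(t)$. Let $\Gamma_t$ be the closed curve made of $B_0$, $f|_{[0,t]}$, $B_t$ and $g|_{[0,t]}$. Call a point off $\Gamma_1$ \emph{odd} if $\Gamma_1$ has odd winding number around it.

\begin{claim}\label{cl:odd}
$C_1$ contains a continuum $Y$ of odd points with $\diam Y\ge\frac12$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:odd}]
Let $\gamma$ be a polygonal crosscut of $\Sigma$ very near $C_1$ and transverse to $B_0$ and $B_1$. It separates $f$ from $g$, so it crosses each of $B_0$ and $B_1$ an odd number of times.

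List the crossings in order along $\gamma$, and group them into maximal blocks on the same segment. The winding number of $\Gamma_1$ is zero at both ends of $\gamma$, and changes parity at each crossing. If it were even between every two consecutive blocks, all blocks would have even length. This is impossible. So $\gamma$ has a subarc from $B_0$ to $B_1$ whose interior points are odd.

The distance between $B_0$ and $B_1$ exceeds $\frac32$. Hence $\gamma$ contains an arc of odd points, of diameter at least $\frac12$, at distance at least $\frac12$ from $B_0\cup B_1$. Take crosscuts in smaller and smaller neighborhoods of $C_1$, and let $Y\subseteq C_1$ be a limit of the resulting arcs. Then $Y$ misses $\Gamma_1$, so its points are odd.
\end{proof}

Since $Y$ is nowhere dense in the plane, there are a graph $G$ of odd points and a map $Y\to G$ moving points less than $\e$. Let $S=\{(z,t)\in G\times[0,1]:z\in B_t\}$. Off $S$, the parity of the winding number of $\Gamma_t$ around $z$ is locally constant. It is even at $t=0$ and odd at $t=1$. So $S$ separates $G\times\{0\}$ from $G\times\{1\}$.

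Apply Theorem \ref{thm:B} with the neighborhood $\{(z,t):\|z-f(t)\|<\e\}$ of $S$. The second coordinate $\varphi:Y\to[0,1]$ of the resulting map satisfies $\|y-f(\varphi(y))\|<3\e$. Thus $\varphi$ is a $6\e$-map.

We have shown that $H$ contains continua $Y_n$ of diameter at least $\frac12$ which have $\frac1n$-maps to $[0,1]$. Passing to a subsequence, choose $y_n\in Y_n$ converging to a point $y$. Let $Q\subseteq H$ be a non-degenerate continuum through $y$ of diameter less than $\frac14$. Take pushes $h_n\to\id$ with $h_n(y)=y_n$. Since $Y_n$ is terminal, $h_n(Q)\subseteq Y_n$ for large $n$. Hence $Q$ is arc-like, and by \ref{P1} it is a pseudo-arc.
\end{proof}

\section{Applications}\label{sec:applications}

We can now prove the local classification in its general form.

\begin{thm}\label{thm:local}
A space is locally planar and locally Effros if and only if each of its points has a neighborhood modelled on a point, $\Ca$, $\R$, $\Ca\times\R$, $\R^2$, or the pseudo-arc.
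\end{thm}

\begin{proof}
The six models are planar and homogeneous, which gives one implication. For the other, we may assume $X\subseteq\R^2$. Choose a neighborhood $N$ of $p$ in which any two points are related by a push.

If $N$ has interior in the plane, then it is open in the plane by invariance of domain. If $p$ lies in no non-degenerate continuum, then by \ref{F2} neither does any point of $N$. So $N$ is zero-dimensional, and it is either discrete or without isolated points. In all other cases Proposition \ref{prop:matchbox} or Proposition \ref{prop:strips} applies.
\end{proof}

Homogeneous spaces are locally Effros, and no two of the six models have homeomorphic non-empty open subsets. Theorem \ref{thm:six} follows.

For Theorem \ref{thm:surfaces}, let $X$ be homogeneous, with a metric from $X^+$. We use an observation familiar from the decomposition arguments of Jones, Hagopian and Rogers.

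\begin{lem}\label{lem:partition}
Let $\{\Lambda(x):x\in X\}$ be a partition of $X$ preserved by all homeomorphisms, where $x\in\Lambda(x)$. Then the closures $\overline{\Lambda(x)}$ also form such a partition.
\end{lem}

\begin{proof}
Let $x_n\in\Lambda(x)$ converge to $y$. Choose homeomorphisms $h_n\to\id$ with $h_n(y)=x_n$. Then $h_n(\Lambda(y))=\Lambda(x)$ for all $n$, so $\overline{\Lambda(y)}=\overline{\Lambda(x)}$.
\end{proof}

\begin{lem}\label{lem:nomatchbox}
No non-empty connected homogeneous subset $X$ of a surface is modelled on $\Ca\times\R$.
\end{lem}

\begin{proof}
Suppose $X$ is such a set. Call its arc components \emph{leaves}. A \emph{box} is a subset $Z\times[0,1]$ of $X$, where $Z$ is a Cantor set and $Z\times(0,1)$ is open in $X$. Every arc is a fiber $\{z\}\times[0,1]$ of a box \cite{AM}.

By Lemma \ref{lem:partition}, the closure of a leaf is a union of leaves. So it meets the compact set $Z\times\{\frac12\}$ exactly when it meets the open set $Z\times(0,1)$. By the Effros theorem, the points whose leaf closure does so form a clopen set. This set is $X$. As the box was arbitrary, every leaf is dense.

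Suppose $X$ is compact. A homogeneous continuum modelled on $\Ca\times\R$ is a solenoid \cite{AHO}, so $\check H^1(X;\mathbb Z)$ is a non-cyclic subgroup of $\mathbb Q$. Place $X$ in a closed surface $S$ and consider the exact sequence
\[ H^1(S)\to\check H^1(X)\to H^2_c(S\sm X). \]
The last group is a direct sum of copies of $\mathbb Z$ and $\mathbb Z/2$, so the image of $\check H^1(X)$ in it is finite. Hence $\check H^1(X)$ is finitely generated, a contradiction.

Suppose $X$ is not compact. Each leaf is then a one-to-one image of $\R$. The limit set of a half-leaf is a closed union of leaves. So each half-leaf either is dense or tends to $\infty$. The two halves of a leaf cannot both tend to $\infty$, since $X$ is not a line.

Let $K$ be a non-degenerate proper subcontinuum of $X^+$ containing $\infty$, and let $y\in K\cap X$. If the leaf of $y$ left $K$ in both directions, some box containing $y$ would have both ends disjoint from $K$. This would disconnect $K$. So $K$ contains a half-leaf, which cannot be dense.

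By homogeneity, every $x$ is therefore the endpoint of exactly one half-leaf $R(x)$ which tends to $\infty$. Let $x_n\to x$ run off along the other, dense, half-leaf. Choose $h_n\to\id$ with $h_n(x)=x_n$. The sets $R(x_n)=h_n(R(x))$ increase to the whole leaf. Since $h_n\to\id$, the leaf lies in the closed set $R(x)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Let $X$ be the given subset of a surface $S$. By Theorem \ref{thm:six} and Lemma \ref{lem:nomatchbox}, we may assume that $X$ is modelled on the pseudo-arc.

Call a continuum \emph{good} if it is terminal and hereditarily indecomposable. Subcontinua of good continua are good, and each point lies in a non-degenerate good continuum. Let $\Lambda(x)$ be the union of the good continua containing $x$. These sets partition $X$. Put $E=\overline{\Lambda(x)}$. By Lemma \ref{lem:partition}, $E$ is homogeneous, and $\Lambda(y)$ is dense in $E$ for every $y\in E$.

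First, $E$ is compact. Otherwise take a non-degenerate proper subcontinuum $K$ of $E\cup\{\infty\}$ containing $\infty$, and let $y\in K\cap X$. By \ref{F2}, $y$ lies in subcontinua of $K\cap X$ which come arbitrarily near $\infty$. Each good continuum through $y$ lies in one of them. So $\Lambda(y)\subseteq K$, contradicting density.

Next, $E$ is good. Let $L$ be a continuum which meets $E$ at a point $y$ and does not contain $E$. By density, some good continuum through $y$ is not contained in $L$, and so it contains $L$. Thus $E$ is terminal and its proper subcontinua are good. In particular $E$ is hereditarily indecomposable.

A homogeneous hereditarily indecomposable continuum is tree-like \cite{R82}. So $E$ is cell-like and lifts to the universal cover of $S$. It is therefore planar, and by Theorem \ref{thm:A} it is a pseudo-arc. By the Effros theorem the sets $E$ vary continuously. They are the fibers of a family of pseudo-arcs $\pi:X\to M$, where $M$ is connected and homogeneous.

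The space $M$ contains no non-degenerate good continuum. Indeed, every continuum in $X$ either lies in a fiber or is a union of fibers. So the preimage of a good continuum is good, and must be a single fiber.

Finally, $X$ is closed and nowhere dense in some open set $S_0\subseteq S$. Collapsing the fibers of $\pi$ is an upper semicontinuous cell-like decomposition of $S_0$. By Moore's theorem \cite[\S25]{D}, the quotient is again a surface, and $M$ is nowhere dense in it. By Theorem \ref{thm:six} and Lemma \ref{lem:nomatchbox}, $M$ is a point, a line, or a circle. Theorem \ref{thm:unique} completes the proof.
\end{proof}

We conclude by describing all continua modelled on the pseudo-arc.

\begin{cor}\label{cor:lewis}
For a non-degenerate continuum $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is modelled on the pseudo-arc;
\item all sufficiently small non-degenerate subcontinua of $X$ are pseudo-arcs;
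\item $X$ is homeomorphic to Lewis's curve of pseudo-arcs \cite{L85} over some one-dimensional continuum.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:recognize} and compactness give (1) $\Leftrightarrow$ (2). In (3) the diameters of the fibers are bounded below. So small continua lie in fibers, and (2) holds.

Assume (2). Small continua are then terminal. So a small positive Whitney level is a continuous decomposition of $X$ into terminal pseudo-arcs. By the Vietoris--Begle theorem, the quotient has integral cohomological dimension one, and hence dimension one. Theorem \ref{thm:unique} gives (3).
\end{proof}

\section{Discussion and questions}\label{sec:discussion}

Lewis \cite{L85} showed that his curve of pseudo-arcs over a homogeneous curve is homogeneous. By Corollary \ref{cor:lewis} it is locally planar, even when the base is the Menger curve. Thus every homogeneous curve is an open monotone image of a locally planar homogeneous curve. So a finite global list, as in Theorem \ref{thm:surfaces}, cannot hold under local planarity alone.

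Our results do not settle Jones's question, repeated in \cite{HO}, of whether the pseudo-arc is the only non-degenerate homogeneous hereditarily indecomposable continuum. They do show that the answer does not change if one adds the assumption that the continuum is modelled on the pseudo-arc. For if $M$ is homogeneous, hereditarily indecomposable and not arc-like, then the curve of pseudo-arcs over $M$ has the same three properties.

Theorem \ref{thm:local} requires the pushes to be defined on a neighborhood of fixed size. We do not know whether this uniformity can be dropped.

\begin{question}
Let $X$ be a plane compactum in which any two points have homeomorphic neighborhoods, by a homeomorphism taking one point to the other. Must $X$ be modelled on one of the six spaces of Theorem \ref{thm:six}?
\end{question}

The base in Corollary \ref{cor:lewis} is not determined by $X$. For example, a family of pseudo-arcs over the circle of pseudo-arcs is again a circle of pseudo-arcs.

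\begin{question}
When do two one-dimensional continua have homeomorphic curves of pseudo-arcs?
\end{question}

\end{document}
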